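\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\ind#1{\mathbf{1}_{\{#1\}}}
\def\wt{\widetilde}

\begin{document}

\title{Waiting Times in a State-Dependent Polling Model\\ with Cyclic Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polling model is studied in which $V$ one-seat vehicles circle a one-way loop with $N$ stations and pick up the first customer they meet. For $V=1$ this is the taxicab of Fayolle and Lasgouttes with a cyclic search, a case not covered by their waiting time formula. For $V=N$ it is the slotted ring with destination release. For balanced and well spread demand, the mean waiting time, counted in headways, is shown to be of the exact order
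$(1-\rho)^{-1}\log^{3/2}\bigl(1+\min(N,(1-\rho)^{-1})\bigr)$,
uniformly in $N$, $V$ and the load $\rho$. No rule that learns destinations only at boarding has a better order, and no schedule at all can remove the logarithm. With equidistant stations and random destinations, cyclic search is shown to be worse than random search by an unbounded factor.
\end{abstract}

\section{Introduction}

Picture a one-way circular road with $N$ stations, along which $V$ taxicabs run at constant speed. Each cab has one seat. A customer comes to a station, waits for an empty cab and rides it to some destination. The cab then drives on until it meets another customer. This is the \emph{first-encountered-first-served} (FEFS) rule. How long does a customer wait when the occupancy $\rho$ of the seats approaches $1$?

For $V=1$, this is an instance of the state-dependent polling model of Fayolle and Lasgouttes~\cite{FL}. There, a $1$-limited server moves according to a matrix $P$ after a service and according to a matrix $\wt P$ after finding a queue empty. Here $\wt P$ is the cyclic shift. In~\cite{FL} the mean waiting time is obtained in closed form for rotationally symmetric systems such that
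\begin{equation}\label{eq:mirror}
[I-P][I-\wt P^{T}]=[I-P^{T}][I-\wt P].
\end{equation}
That formula has the usual order $1/(1-\rho)$, and for equidistant stations it favors the cyclic order. However, when $\wt P$ is cyclic, (\ref{eq:mirror}) forces every passenger to go either to the next station or back to the one he started from. The simplest real taxicab is therefore left out.

The loop has a long history of its own. The FEFS rule was proposed for guided vehicles by Bartholdi and Platzman~\cite{BP}, and the corresponding polling scheme was considered by Srinivasan~\cite{Sri}. For $V=N$, the model is a slotted ring or a roundabout; see Storm \emph{et al.}~\cite{SKMB} for its stability and for references. Coffman, Kahale and Leighton~\cite{CKL} proved that, with geometric rides and a fixed load, the mean wait stays bounded as $N\to\infty$. Bradley~\cite{Bra} studied uniform destinations, also at fixed load. Heavy traffic was approached in~\cite{CFGG} through an approximate model. To our knowledge, the order of the waiting time as a joint function of the size and the load was not known, for one vehicle or for many.

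Here we determine it. Write
\begin{equation}\label{eq:Lambda}
\eps=1-\rho,\qquad \Lambda=\log\bigl(1+\min(N,1/\eps)\bigr).
\end{equation}
For balanced demand, with no symmetry, the mean number $W$ of vehicles seen by a customer satisfies
\[
c\,\frac{\Lambda^{3/2}}{1-\rho}\;\le\;W\;\le\;C\,\frac{\Lambda^{3/2}}{1-\rho},
\]
where the constants do not depend on $N$, $V$ or $\rho$. The lower bound holds for every rule that learns a destination only when the customer boards, so that FEFS has the optimal order among such rules. A schedule that knows the whole future still has $W\ge c\Lambda/(1-\rho)$. In particular, the formula of~\cite{FL} does not extend beyond~(\ref{eq:mirror}), even up to a constant factor. We also show that its ranking of the cyclic and random searches is reversed when passengers have random destinations.

The exponent $3/2$ is twice the exponent of the up-right matching theorem of Shor~\cite{Shor}, Leighton and Shor~\cite{LS} and Rhee and Talagrand~\cite{RT}. It also occurs in hashing with tombstones, where it was found by Braverman and Kuszmaul~\cite{BK} after a reduction to monotone paths in~\cite{BKK}. On a loop there is a new difficulty: the seats released at a station are produced by earlier boardings, which depend on all the queues. We get around it with a quantity that obeys a Lindley recursion from one vehicle to the next and is strictly contracted from one station to the next. No stochastic monotonicity is needed, and $V$ disappears from the estimates.

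Section~\ref{sec:model} presents the model and this recursion. Section~\ref{sec:paths} states the estimates on monotone paths. Ergodicity and the bounds on the queue length are obtained in Section~\ref{sec:queue}. Section~\ref{sec:wait} gives the waiting time and applies it to known models. The Appendix contains the proofs of the lemmas.

\section{Description of the model}\label{sec:model}

The loop has length $1$. It carries $N\ge2$ equally spaced stations and $V\ge1$ equally spaced vehicles of speed $1$. We unroll it: stations are indexed by $x\in\ZZ$, vehicles by $k\in\ZZ$, and vehicle $k$ reaches station $x$ at time $x/N+k/V$. This event is the \emph{passage} $(x,k)$. The pairs $(x+N,k)$ and $(x,k+V)$ denote the same passage. \emph{Link} $y$ is the stretch from $y$ to $y+1$, and a \emph{block} is a set of $N$ consecutive stations.

Let $A(x,k)$ be the number of customers arriving at $x$ between the passages $(x,k-1)$ and $(x,k)$. For $1\le x\le N$ and $k\in\ZZ$ these variables are independent, and their law depends only on $x$. We set
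\[
\lambda_x=\EE A(x,k),\qquad a(x,k)=A(x,k)-\lambda_x,\qquad \lambda=\lambda_1+\dots+\lambda_N .
\]
Each customer has an independent ride length $D\in\{1,\dots,N\}$, whose law depends on his origin $x$. The probabilities that he alights at $y$ and that he uses link $y$ are
\begin{equation}\label{eq:F}
p(x,y)=\PP(x+D=y),\qquad F(x,y)=\ind{x\le y}-\sum_{z\le y}p(x,z).
\end{equation}
The load of link $y$ is $\rho_y=\sum_x\lambda_xF(x,y)$. We put $\rho=\max_y\rho_y$, assume that $\rho<1$, and use the notation~(\ref{eq:Lambda}).

At a passage, the passenger alights if he has reached his destination. Then, if the seat is free, one waiting customer may board. Simultaneous passages are handled in a fixed order. Three kinds of control are considered.
\begin{itemize}
\item A \emph{schedule} may base its decisions on all the arrivals and ride lengths, past and future.
\item A \emph{blind rule} may use all the arrivals, but only the ride lengths of the customers who have already boarded. Given the arrivals and the earlier passages, a customer who boards at $x$ then has destination law $p(x,\cdot)$.
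\item \emph{FEFS} is the blind rule under which the first customer in line boards whenever the seat is free.
\end{itemize}
Independent randomization is allowed. The system starts empty: the arrivals attached to passages at times $\le0$ are discarded.

Throughout, $K\ge2$ is fixed and the following two assumptions hold. The letters $c$ and $C$ denote positive constants that depend only on $K$ and may change from line to line.

\begin{ass}\label{ass:arr}
For all $x$, $\EE e^{A(x,k)}\le1+K/N$ and $\operatorname{Var}A(x,k)\ge1/(KN)$.
\end{ass}

\begin{ass}\label{ass:ride}
For all $x<y$, $F(x,y-1)/(KN)\le p(x,y)\le K/N$.
\end{ass}

The first one covers Poisson and Bernoulli arrivals with means of order $1/N$. It gives $\EE A^j\le j!\,K/N$. Since $(\EE A^2)^2\le\EE A\;\EE A^3$, we have $c\le\lambda\le C$.

The second one holds if all $N$ destinations have probabilities between $1/(KN)$ and $K/N$. It also allows, for example, rides that are uniform on half of the loop. It implies $F(x,x+t)\ge1-Kt/N$ for $t\ge0$, whence
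\begin{equation}\label{eq:ED}
\EE D=\sum_yF(x,y)\ge\frac N{2K},\qquad \sum_xF(x,y)^2\ge\frac N{3K}.
\end{equation}

Let $X(x,k)$ be the number of customers left behind at the passage $(x,k)$. Let $B(x,k)$ be the indicator of a boarding there, $D(x,k)$ the corresponding ride length, and $I(y,k)$ the indicator that vehicle $k$ is empty on link $y$. Define
\begin{align*}
w(y,k)&=\sum_xX(x,k)F(x,y),\\
\zeta(y,k)&=\sum_x\Bigl[a(x,k)F(x,y)+B(x,k)\bigl(\ind{x\le y<x+D(x,k)}-F(x,y)\bigr)\Bigr].
\end{align*}
Thus $w(y,k)$ is the expected demand for link $y$ that vehicle $k$ has left behind, and $\zeta$ is a noise term. Their evolution is described by the following result.

\begin{thm}\label{thm:rec}
Under any schedule,
\begin{align}
w(y,k)-w(y,k-1)&\le\zeta(y,k)-(1-\rho_y)+I(y,k),\label{eq:vert}\\
w(y,k)-w(y-1,k)&=X(y,k)-\sum_xX(x,k)p(x,y),\label{eq:hor}
\end{align}
with equality in~(\ref{eq:vert}) for passages at times $\ge1$. Under FEFS, with $q=1-1/(KN)$,
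\begin{equation}\label{eq:lindley}
w(y,k)\le\max\bigl\{w(y,k-1)+\zeta(y,k)-\eps,\;q\,w(y-1,k)\bigr\}.
\end{equation}
\end{thm}

\begin{proof}
We have $X(x,k)\le X(x,k-1)+A(x,k)-B(x,k)$, with equality at positive times. Multiply by $F(x,y)$, sum over $x$, and use
\[
\sum_xB(x,k)\ind{x\le y<x+D(x,k)}=1-I(y,k).
\]
This gives~(\ref{eq:vert}). Equation~(\ref{eq:hor}) follows from~(\ref{eq:F}).

Under FEFS, $X(y,k)>0$ implies $I(y,k)=0$, and then~(\ref{eq:vert}) gives the first term in~(\ref{eq:lindley}). If $X(y,k)=0$, then~(\ref{eq:hor}) and Assumption~\ref{ass:ride} give the second term.
\end{proof}

\section{Sums along monotone paths}\label{sec:paths}

Iterating~(\ref{eq:lindley}) traces a monotone path in the $(y,k)$ plane and collects the noise along it. We therefore need to know how much noise such a path can collect. Lemmas~\ref{lem:up} and~\ref{lem:low} below are versions of classical matching estimates. We need them on a grid of arbitrary shape and, for the upper bound, with dependent noise, so full proofs are given in the Appendix.

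Consider a random array $\xi(x,k)$ with columns $1\le x\le N'$ and rows $1\le k\le n$. A \emph{path} is a sequence of integers $0\le y_1\le\dots\le y_n\le N'$, and its \emph{weight} is $\sum_k\sum_{x\le y_k}\xi(x,k)$. The array is called \emph{regular} if, for every deterministic array $f$ with $|f|\le1$ and every $0\le\theta\le c$,
\begin{equation}\label{eq:regular}
\EE e^{\theta\sum f\xi}\le e^{C\theta^2\|f\|},\qquad
\EE e^{\theta\sum|f\xi|}\le e^{C\theta\|f\|},\qquad
\mbox{where }\|f\|=\frac1{N'}\sum|f|.
\end{equation}

For a block $J$, let $\zeta^J$ be defined like $\zeta$, with the sum restricted to $x\in J$. It vanishes for $y<\min J$, and its increments in $y$ vanish outside $2N$ consecutive columns.

\begin{lem}\label{lem:reg}
Under a blind rule, the array $\zeta^J(y,k)-\zeta^J(y-1,k)$, taken on these $2N$ columns and on any $n$ consecutive values of $k$, is regular.
\end{lem}

\begin{lem}\label{lem:up}
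Let $G$ be the largest absolute value of the weight of a path in a regular array. Then
\[
(\EE G^4)^{1/4}\le C\sqrt n\,\log^{3/4}\bigl(1+\min(N',n)\bigr).
\]
\end{lem}

\begin{proof}[Proof of Lemmas~\ref{lem:reg} and~\ref{lem:up}]
See Appendices~\ref{app:reg} and~\ref{app:up}.
\end{proof}

Fix any origin for the index $k$. Let $G^J(n)$ be the maximum of $\sum_{-n<k\le0}\zeta^J(y_k,k)$ over all nondecreasing integer sequences $(y_k)$. Since $\zeta^J$ vanishes far to the left, $G^J(n)$ is nonnegative and nondecreasing in $n$.

\begin{cor}\label{cor}
Under a blind rule, for any $y$, any block $J$ and any $0<\delta\le1$,
\begin{align}
\EE\max_{0\le j\le n}\Bigl|\sum_{j<k\le n}\zeta(y,k)\Bigr|&\le C\sqrt n,\label{eq:column}\\
\EE\sup_{n\ge0}\bigl(G^J(n)-\delta n\bigr)&\le\frac C\delta\log^{3/2}\bigl(1+\min(N,1/\delta)\bigr).\label{eq:sup}
\end{align}
\end{cor}

\begin{proof}
For the block $J=(y-N,y]$ we have $\zeta(y,k)=\zeta^J(y,k)$. By Lemma~\ref{lem:reg}, $\zeta(y,\cdot)$ is then a regular array with one column, and Lemma~\ref{lem:up} gives~(\ref{eq:column}).

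Next, put $b=\log^{3/2}(1+\min(N,1/\delta))$ and $n_i=2^i\lceil b/\delta^2\rceil$. The two lemmas give $\EE G^J(n_i)^4\le C(1+i)^3n_i^2b^2$. By monotonicity, the supremum in~(\ref{eq:sup}) is at most
\[
G^J(n_0)+\sum_{i\ge1}\bigl(G^J(n_i)-\delta n_{i-1}\bigr)^+
\le G^J(n_0)+\sum_{i\ge1}\frac{G^J(n_i)^4}{(\delta n_{i-1})^3}.
\]
Its mean is therefore at most $C\sqrt{n_0b}+Cb^2/(\delta^3n_0)\le Cb/\delta$.
\end{proof}

For the lower bounds, only the arrivals are used. For $1\le x\le N$ and $1\le k\le n$, we place $a(x,k)$ at the point
\[
(s_x,t_k)=\Bigl(\frac{x-1/2}N,\frac{k-1/2}n\Bigr)
\]
of the unit square.

\begin{lem}\label{lem:low}
Assume that $m=\min(N,\sqrt n)$ exceeds a suitable constant. The following functions can be constructed from the array $a$.
\begin{enumerate}
\item[(a)] A piecewise linear function $h$ from $[0,1]$ onto itself, with slopes in $[1/2,3/2]$, such that the path $y_k=\#\{x:h(s_x)<t_k\}$ satisfies
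\[
\EE\sum_{k=1}^n\sum_{x=1}^{y_k}a(x,k)\ge c\sqrt n\,\log^{3/4}m.
\]
\item[(b)] A $1$-Lipschitz function $g$ on the unit square, vanishing on the boundary, such that
\[
\EE\sum_{k=1}^n\sum_{x=1}^Ng(s_x,t_k)\,a(x,k)\ge c\sqrt{n\log m}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{app:low}.
\end{proof}

\section{Ergodicity and the first moment of the queue length}\label{sec:queue}

For any schedule, the mean number of customers left behind in one lap is
\[
Q=\liminf_{T\to\infty}\frac1T\sum_{k=1}^T\EE\sum_{x=1}^NX(x,k).
\]
Since $X(x+N,k)=X(x,k+V)$, summing over $j$ consecutive blocks instead of one multiplies this quantity by $j$.

\subsection{Upper bound}

\begin{thm}\label{thm:upper}
Under FEFS the system is ergodic, and $Q\le C\Lambda^{3/2}/\eps$.
\end{thm}

\begin{proof}
Consider any passage, and shift the indices so that it becomes $(0,0)$. Apply~(\ref{eq:lindley}) repeatedly, each time following the larger term. After finitely many steps we reach a passage that is not later than the start of the system, where $w=0$. Hence there are $n\ge0$ and $y_{-n+1}\le\dots\le y_0\le0$ such that
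\[
w(0,0)\le\sum_{-n<k\le0}q^{-y_k}\bigl(\zeta(y_k,k)-\eps\bigr).
\]
Now $q^{-y}=(1-q)\sum_{j\ge-y}q^j$. For each $j$, the indices $k$ with $y_k\ge-j$ form an interval ending at $0$, or the empty set. Therefore
\begin{equation}\label{eq:discount}
w(0,0)\le(1-q)\sum_{j\ge0}q^jS_j,
\end{equation}
where $S_j$ is the supremum of $\sum_{-n<k\le0}(\zeta(y_k,k)-\eps)$ over all $n\ge0$ and all nondecreasing sequences with values in $[-j,0]$.

Only the origins $x\in(-j-N,0]$ contribute to $S_j$. They are covered by $L=\lceil j/N\rceil+1$ disjoint blocks, so that
\[
S_j\le\sum_J\sup_{n\ge0}\bigl(G^J(n)-\eps n/L\bigr).
\]
By~(\ref{eq:sup}), $\EE S_j\le CL^4\Lambda^{3/2}/\eps$. Under the geometric weights $(1-q)q^j$, the fourth moment of $L$ is at most $C$. Thus~(\ref{eq:discount}) shows that $\EE w(y,k)\le C\Lambda^{3/2}/\eps$ at every passage. By~(\ref{eq:ED}),
\begin{equation}\label{eq:uniform}
\EE\sum_{x=1}^NX(x,k)\le\frac{2K}N\sum_{y=1}^{2N}\EE w(y,k)\le\frac{C\Lambda^{3/2}}\eps\qquad\mbox{for all }k.
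\end{equation}

At integer times, record the number left behind at the last passage at each station, together with the destinations of the passengers on board. This is a homogeneous Markov chain, which we restrict to the states reachable from the empty one. Since $\lambda_x\le\rho<1$, we have $\PP(A(x,k)=0)>0$. The empty state can therefore be reached from every state, and from itself in one step. The chain is thus irreducible and aperiodic. Its laws are tight by~(\ref{eq:uniform}), so it is ergodic.
\end{proof}

The law of this chain at any time is bounded by a fixed multiple of its stationary law, because it starts from a state of positive stationary mass. Together with Fatou's lemma, this shows that under FEFS $Q$ is the stationary mean.

\subsection{Lower bounds}

For a matching lower bound, all the links must be close to saturation.

\begin{ass}\label{ass:bal}
For all $y$, $1-\rho_y\le K\eps$.
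\end{ass}

We have $\rho_y-\rho_{y-1}=\lambda_y-\sum_x\lambda_xp(x,y)$. The assumption therefore holds when the demand is \emph{balanced}, that is, when each station is a destination as often as it is an origin. Rotationally symmetric demand is a special case.

\begin{thm}\label{thm:lower}
Under Assumption~\ref{ass:bal}, every schedule satisfies $1+Q\ge c\Lambda/\eps$, and every blind rule satisfies $1+Q\ge c\Lambda^{3/2}/\eps$.
\end{thm}

\begin{proof}
We work with the vehicles $k_0,\dots,k_0+n$, where $k_0\ge2V$, and renumber them $0,\dots,n$. Then~(\ref{eq:vert}) is an equality wherever it is used below. Set
\[
M(k)=\sum_{-N<x\le N}X(x,k),\qquad b(z,k)=\sum_{-N<x\le N}a(x,k)p(x,z).
\]
For fixed $z$, the variables $b(z,k)$ involve the origins of a single block. They are thus independent and centered, with variance at most $C/N^2$. By Doob's inequality,
\begin{equation}\label{eq:smooth}
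\EE\sum_{-N<z\le N}\;\max_{0\le j\le n}\Bigl|\sum_{j<k\le n}b(z,k)\Bigr|\le C\sqrt n .
\end{equation}

\medskip\noindent\emph{A single link.}
Among the customers counted in the variables $X(x,k)$, $x\le y$, let $U(y,k)$ be the number whose ride uses link $y$. Define $\alpha(y,k)$ in the same way from the $A(x,k)$. Under any schedule,
\begin{equation}\label{eq:U}
U(y,k)\ge\bigl(U(y,k-1)+\alpha(y,k)-1\bigr)^+.
\end{equation}
Choose $y$ with $\rho_y=\rho$. The $\alpha(y,k)$ are i.i.d.\ with mean $\rho$. By~(\ref{eq:ED}), their variance is at least $\sum_xF(x,y)^2\operatorname{Var}A(x,k)\ge1/(3K^2)$. The reflected walk defined by equality in~(\ref{eq:U}) has stationary mean $\EE[\alpha(\alpha-1)]/(2\eps)$. Hence
\[
Q\ge\frac1{6K^2\eps}-\frac12 .
\]
This proves both claims when $\Lambda$ is bounded. From now on, $\Lambda$ is assumed to exceed a large constant.

\medskip\noindent\emph{Blind rules.}
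Let $(y_k)$ be the path of Lemma~\ref{lem:low}(a). It is a function of the arrivals, and the terms of $\zeta$ that contain $B$ are centered given the arrivals. By~(\ref{eq:F}), the remaining terms add up along the path to
\[
\sum_k\sum_{1\le x\le y_k}a(x,k)+\sum_k\sum_{-N<x\le0}a(x,k)-\sum_{-N<z\le N}\;\sum_{k:\,y_k\ge z}b(z,k).
\]
The second sum is centered, and the third is controlled by~(\ref{eq:smooth}). Consequently,
\begin{equation}\label{eq:gain}
\EE\sum_{k=1}^n\zeta(y_k,k)\ge c\sqrt n\log^{3/4}m-C\sqrt n .
\end{equation}

On the other hand, (\ref{eq:hor}) gives $w(y,k)-w(y-1,k)\ge-KM(k)/N$ for $1\le y\le N$. Using~(\ref{eq:vert}) and summing by parts, we get
\begin{align}
\sum_{k=1}^n\zeta(y_k,k)-K\eps n
&\le\sum_{k=1}^n\bigl[w(y_k,k)-w(y_k,k-1)\bigr]\nonumber\\
&\le w(y_n,n)-\sum_{k=1}^{n-1}\bigl[w(y_{k+1},k)-w(y_k,k)\bigr]\nonumber\\
&\le(K+1)\max_{1\le k\le n}M(k).\label{eq:cost}
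\end{align}
To bound this maximum, observe that~(\ref{eq:ED}) and~(\ref{eq:vert}) give
\[
M(k)\le\frac{2K}N\sum_{-N<y\le2N}w(y,k),\qquad
w(y,k)\le w(y,n)+K\eps n-\sum_{k<j\le n}\zeta(y,j).
\]
It then follows from~(\ref{eq:column}) that
\[
\EE\max_{1\le k\le n}M(k)\le C\,\EE\sum_{-2N<x\le2N}X(x,n)+C\eps n+C\sqrt n .
\]
Combine this with~(\ref{eq:gain}) and~(\ref{eq:cost}), and average over $k_0$. We obtain
\begin{equation}\label{eq:balance}
c\sqrt n\log^{3/4}m\le C\bigl(Q+\eps n+\sqrt n\bigr).
\end{equation}
Take $n=\lceil\gamma\Lambda^{3/2}/\eps^2\rceil$, where $\gamma$ is a small constant. For large $\Lambda$ we have $m\ge\min(N,1/\eps)$ and $\log m\ge\Lambda/2$. The left side of~(\ref{eq:balance}) is then at least $c\sqrt\gamma\,\Lambda^{3/2}/\eps$, whereas
\[
\eps n+\sqrt n\le\bigl(2\gamma\Lambda^{3/2}+\sqrt{2\gamma}\,\Lambda^{3/4}\bigr)/\eps.
\]
Choosing first $\gamma$ small and then $\Lambda$ large gives $Q\ge c\Lambda^{3/2}/\eps$.

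\medskip\noindent\emph{Arbitrary schedules.}
Let $g$ be the function of Lemma~\ref{lem:low}(b). Write $g_{x,k}=g(s_x,t_k)$ for $1\le x\le N$, and $g_{x,k}=0$ for other $x$. Give the links $0\le y\le N$ the prices
\[
\mu(y,k)=1/N+g_{y,k}-g_{y+1,k}\ge0,
\]
and the other links the price $0$. For each $k$, the prices add up to at most $2$. The price of a ride from $x$ to $z$ is $g_{x,k}-g_{z,k}$ plus a deterministic term that does not depend on $k$. It thus changes by at most $2/n$ from one $k$ to the next. Summing by parts,
\[
\sum_{k=1}^n\sum_y\mu(y,k)\bigl[U(y,k)-U(y,k-1)\bigr]\le2M(n)+\frac2n\sum_{k=1}^{n-1}M(k).
\]
Given the arrivals, $\alpha(y,k)$ has mean $\rho_y+\sum_xa(x,k)F(x,y)$. By~(\ref{eq:U}), the mean of the left side is therefore at least
\[
\EE\sum_{x,k}g_{x,k}\,a(x,k)-\EE\sum_{z,k}g_{z,k}\,b(z,k)-2K\eps n .
\]
The middle sum has mean at most $C\sqrt n$, by summation by parts in $k$ and~(\ref{eq:smooth}). Averaging over $k_0$ yields
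\[
c\sqrt{n\log m}\le C(Q+\eps n+\sqrt n).
\]
We conclude as before, with $n=\lceil\gamma\Lambda/\eps^2\rceil$.
\end{proof}

\section{The mean waiting time of a customer}\label{sec:wait}

Put $W=1+Q/\lambda$. In steady state, by Little's law, $W$ is the mean number of vehicles seen by a customer, including the one he boards. With Poisson arrivals, the mean waiting time is $(W-1/2)/V$ laps. Since $c\le\lambda\le C$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give our main result.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:arr}, \ref{ass:ride} and~\ref{ass:bal} hold. For all $N$, $V$ and $\rho<1$, the FEFS rule satisfies
\begin{equation}\label{eq:main}
c\,\frac{\Lambda^{3/2}}{1-\rho}\le W\le C\,\frac{\Lambda^{3/2}}{1-\rho},
\qquad\Lambda=\log\Bigl(1+\min\Bigl(N,\frac1{1-\rho}\Bigr)\Bigr),
\end{equation}
where $c$ and $C$ depend only on $K$. The same lower bound holds for every blind rule. Every schedule satisfies $W\ge c\Lambda/(1-\rho)$.
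\end{thm}

There are two regimes. While $1-\rho\ge1/N$, the delay grows faster than $1/(1-\rho)$, and its order does not depend on the number of stations. Closer to saturation the classical order returns, with a coefficient of order $\log^{3/2}N$. In both regimes, FEFS is within a factor $C\sqrt\Lambda$ of the best schedule chosen with full knowledge of the future. The next subsections apply this to known models.

\subsection{The taxicab on a loop}

We first recall the formula of~\cite{FL} for Poisson arrivals. Suppose that the polling system is rotationally symmetric, that the eigenvalue $1$ of $\wt P$ is simple, and that~(\ref{eq:mirror}) holds. Let $\tilde\mu_1,\dots,\tilde\mu_{N-1}$ be the other eigenvalues of $\wt P$. Let $\tau,\tau^{(2)}$ and $\tilde\tau,\tilde\tau^{(2)}$ be the first two moments of the durations of the loaded and empty moves. If $\lambda$ is the total arrival rate and $\rho=\lambda\tau$, the stationary mean waiting time is
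\begin{equation}\label{eq:FL}
\frac{\tilde\tau}{1-\rho}\sum_{l=1}^{N-1}\frac1{1-\tilde\mu_l}
+\frac{\lambda\tau^{(2)}}{2(1-\rho)}+\frac{\tilde\tau^{(2)}}{2\tilde\tau}.
\end{equation}

Now take $V=1$, Poisson arrivals with equal rates, uniform destinations and $\rho\ge1/2$. Our assumptions hold with an absolute constant $K$. Here $\tilde\tau=1/N$ and the sum in~(\ref{eq:FL}) equals $(N-1)/2$, so that~(\ref{eq:FL}) is of order $1/(1-\rho)$. By Theorem~\ref{thm:main}, the true mean waiting time is larger by a factor of order $\Lambda^{3/2}$.

\subsection{The slotted ring}

Take $V=N$, so that every station sees one slot at each time step. Let packets arrive with probability $2\rho/(N+1)$ per station and per step, with uniform destinations, and let $\rho\ge1/2$. FEFS is then the greedy insertion protocol, and its mean access delay in time steps is given by~(\ref{eq:main}). On every ring with $N\ge1/(1-\rho)$, this delay is of order
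\[
\frac1{1-\rho}\,\log^{3/2}\frac1{1-\rho}.
\]
No protocol that ignores the addresses of the waiting packets can improve this order.

\subsection{Equidistant stations: cyclic versus random search}

Consider finally the model of~\cite{FL} with one server, in which every move takes one unit of time, whether loaded or empty. Arrivals are Poisson with rate $\rho/N$ at each station, and all the entries of $P$ equal $1/N$.

If the empty server also moves to a uniform station, then~(\ref{eq:FL}) applies and the mean waiting time is $(N-1/2)/(1-\rho)$. If it moves to the next station instead, then~(\ref{eq:FL}) would predict $N/(2(1-\rho))$, which is about half as much. The true comparison goes the other way.

\begin{thm}\label{thm:equi}
There are absolute constants $c>0$ and $N_0$ such that, for $N\ge N_0$ and $1/2\le\rho<1$, the mean waiting time under cyclic search is at least
\[
c\,\frac{N\log^{3/2}N}{1-\rho}
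\]
in any stationary regime.
\end{thm}

\begin{proof}
In this proof, $k$ is a polling instant and $S(k)\in\{1,\dots,N\}$ is the station polled. Let $X(x,k)$ be the queue length at $x$ just before the poll, and $M(k)=\sum_xX(x,k)$. We may assume that $\EE M<\infty$. Let $a(x,k)$ be the centered number of arrivals at $x$ in $(k-1,k]$. Lemma~\ref{lem:low} applies to this array.

Let $I(k)$ be the indicator that $S(k)=N$ and that this station is found empty. A fraction $\eps$ of the polls find no customer, so $\EE I(k)=\eps/N$ by symmetry. For $0\le y\le N$, define
\[
H(y,k)=\sum_{x\le y}X(x,k)-\frac yNM(k)-\ind{S(k)\le y}.
\]
Then $H(0,k)=0$, $H(N,k)=-1$ and
\[
H(y,k)-H(y-1,k)\ge-M(k)/N-1.
\]
Between $k-1$ and $k$, the arrivals change $H(y,\cdot)$ by
\[
\sum_{x\le y}a(x,k)-\frac yN\sum_xa(x,k).
\]
A loaded move adds $y/N-\ind{S(k)\le y}$, which is centered given the past and all the arrivals. An empty move adds at least $-I(k-1)$.

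Take $n=NT$ with $T\ge N$, so that $m=N$. Follow the path of Lemma~\ref{lem:low}(a) from $(0,0)$ to $(N,n)$. Let $k_y$ be the instant at which it passes from column $y-1$ to column $y$. By summation by parts and Doob's inequality, $\sum_k(y_k/N)\sum_xa(x,k)$ has mean at most $C\sqrt n$. Adding up the increments of $H$ along the path thus gives
\[
c\sqrt n\log^{3/4}N\le C\sqrt n+\eps T+N+\frac1N\sum_{y=1}^N\EE M(k_y).
\]

The slopes of $h$ are at least $1/2$, so $k_{y+1}-k_y\ge T/2-1\ge T/3$. Each of the $N$ intervals $[iT,(i+1)T]$ therefore contains at most four of the $k_y$. Moreover, $M(k)-M(k-1)\ge\sum_xa(x,k)-\eps$. By Doob's inequality, the maximum of $M$ on such an interval has mean at most $\EE M+\eps T+2\sqrt T$. It follows that
\[
c\sqrt{NT}\log^{3/4}N\le C\bigl(\EE M+\eps T+\sqrt{NT}\bigr).
\]
Taking $T=\lceil\gamma N\log^{3/2}N/\eps^2\rceil$, with $\gamma$ small and $N$ large, we get $\EE M\ge cN\log^{3/2}N/\eps$. The time average of the number of waiting customers is at least $\EE M-1$, and Little's law ends the proof.
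\end{proof}

\subsection{Remarks and problems}

\begin{enumerate}
\item For schedules that know the destinations of the waiting customers, we have only located the optimal order between $\Lambda/(1-\rho)$ and $\Lambda^{3/2}/(1-\rho)$.
\item We expect the bound of Theorem~\ref{thm:equi} to be sharp, but we have not proved it. In that model a passenger does not travel along the search route, and~(\ref{eq:lindley}) is not available.
\item The results give orders of magnitude, not asymptotic constants. Boarding times and random speeds, which would disturb the spacing of the vehicles, are not covered.
\end{enumerate}

\appendix
\section*{Appendix}
\def\thesection{A}
\setcounter{subsection}{0}

\subsection{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

By~(\ref{eq:F}), the array equals $\xi'-\xi''$, where
\begin{align*}
\xi'(y,k)&=\sum_{x\in J}a(x,k)\bigl(\ind{x=y}-p(x,y)\bigr),\\
\xi''(y,k)&=\sum_{x\in J}B(x,k)\bigl(\ind{x+D(x,k)=y}-p(x,y)\bigr).
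\end{align*}
By the Cauchy--Schwarz inequality, it suffices to prove~(\ref{eq:regular}) for each of them. The pairs $(x,k)$ with $x\in J$ denote distinct passages, whatever $V$ is.

We have $\sum f\xi'=\sum_{x\in J,\,k}u(x,k)a(x,k)$, where
\[
u(x,k)=f(x,k)-\sum_yp(x,y)f(y,k).
\]
Here $|u|\le2$ and $\sum|u|\le(1+K)\sum|f|$. By Assumption~\ref{ass:arr}, for $|s|\le1$,
\[
\log\EE e^{sa}\le\EE[e^{sA}-1-sA]\le s^2K/N,\qquad
\log\EE e^{|s|(A+\lambda_x)}\le2|s|K/N .
\]
By independence, the first inequality gives the first bound in~(\ref{eq:regular}). The second bound follows in the same way, with $|f(x,k)|+\sum_yp(x,y)|f(y,k)|$ in place of $u$.

We turn to $\xi''$. Put $\varphi_k=\sum_y|f(y,k)|/N\le2$. Consider a boarding at $(x,k)$ with $x\in J$, and let $\EE'$ denote the expectation over its ride length $D$. Its contribution to $\theta\sum f\xi''$ is
\[
Y=\theta\bigl(f(x+D,k)-\EE'f(x+D,k)\bigr).
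\]
Thus $\EE'Y=0$ and $\EE'Y^2\le K\theta^2\varphi_k$. We charge it the amount $R=8K^2\theta^2\varphi_kD/N$, which satisfies $\EE'R\ge4K\theta^2\varphi_k$ by~(\ref{eq:ED}). For $\theta\le1/(128K^2)$, both $|Y|$ and $R$ are at most $1/4$. Since $e^t\le1+t+t^2$ on $[-1,1]$,
\begin{equation}\label{eq:charge}
\EE'e^{Y-R}\le1+\EE'Y+2\EE'Y^2-\tfrac12\EE'R\le1 .
\end{equation}
Conditioning on the passages in chronological order gives $\EE\exp\sum(Y-R)\le1$. The rides that one vehicle starts in $J$ have total length at most $2N$. Hence $\sum R\le16K^2\theta^2\sum_k\varphi_k$, and the first bound in~(\ref{eq:regular}) follows.

For the second bound, take instead
\[
Y=\theta\bigl(|f(x+D,k)|+\EE'|f(x+D,k)|\bigr),\qquad R=16K^2\theta\varphi_kD/N.
\]
Then $0\le Y,R\le1/4$, $\EE'Y\le2K\theta\varphi_k$ and $\EE'R\ge8K\theta\varphi_k$. So~(\ref{eq:charge}) holds again, and we conclude in the same way.\qed

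\subsection{Proof of Lemma~\ref{lem:up}}\label{app:up}

As in the known proofs of the up-right matching bound~\cite{LS,CS}, a path is approximated scale by scale. The key fact is that the changes of slope at the different scales are square summable.

Map the array onto the unit square, and spread each $\xi(x,k)$ uniformly over its cell. This defines a signed measure $\xi$. Let $f$ be a function with $|f|\le1$, $E$ a set of area $|E|$, and $t>0$. Apply~(\ref{eq:regular}) to cell averages and use Chernoff's bound. Each of the inequalities
\begin{equation}\label{eq:bern}
|\xi(f)|\le C\Bigl(nt\int|f|\Bigr)^{1/2}+Ct,\qquad|\xi|(E)\le Cn|E|+Ct
\end{equation}
then fails with probability at most $2e^{-t}$. Fix $u\ge1$. All the estimates below hold for all paths at once, outside an event of probability at most $Ce^{-u}$.

\medskip\noindent\emph{Reduction to a square grid.}
The weight of a path is $\xi(R)$, where $R$ is the part of the square above a monotone staircase. In column $x$, the set $R$ starts at some height $\sigma_x$, and $\sigma_1\le\dots\le\sigma_{N'}$. Let $R_j$ be the union of the dyadic squares of side $2^{-j}$ contained in $R$.

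The set $R\setminus R_j$ is covered by a monotone chain of at most $2^{j+1}$ such squares, and there are at most $4^{2^j}$ chains. The set $R_j$ determines $R_{j-1}$. It is bounded by a lattice path, and it is determined by the numbers $\lceil2^j\sigma_x\rceil$. Hence the number of possible sets $R_j$ is at most
\[
\min\Bigl\{4^{2^j},\binom{2^j+N'}{N'}\Bigr\}\le\exp(e_j),\qquad e_j=C\min\bigl(2^j,\sqrt{N'2^j}\bigr).
\]

Put $j_1=\lceil\log_2\sqrt n\,\rceil$ and $j_0=\min(j_1,\lceil\log_2N'\rceil)$. Union bounds in~(\ref{eq:bern}) give
\begin{align*}
|\xi(R\setminus R_{j_1})|&\le C(n2^{-j_1}+2^{j_1}+u),\\
|\xi(R_j\setminus R_{j-1})|&\le C\sqrt{n2^{-j}(e_j+j+u)}+C(e_j+j+u),\qquad j_0<j\le j_1 .
\end{align*}
In the second line $2^j\ge N'$, and $\sqrt{2^{-j}e_j}\le C(N'2^{-j})^{1/4}$ has a bounded sum. Therefore
\begin{equation}\label{eq:fine}
|\xi(R)-\xi(R_{j_0})|\le C\sqrt n\,u .
\end{equation}

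\medskip\noindent\emph{The square grid.}
Let $L=j_0+1$. Give the point $(s,t)$ the coordinates $v=(s+t)/2$ and $z=(t-s)/2$. Then $R_{j_0}$ is the part of the square where $z>h(v)$. Here $h(0)=h(1)=0$, and $h$ has slope $\pm1$ on each dyadic interval of length $2^{-L}$.

Put $\delta=1/\lceil\sqrt L\,\rceil$. Let $\bar h_l$ be the linear interpolation of $h$ at the points $i2^{-l}$. Let $h_l$ be the linear interpolation of the same values, rounded down to multiples of $\delta2^{-l}$. Then $h_0=0$, $h_L=h$ and
\[
(h_l-h_{l-1})(i2^{-l})=\delta2^{-l}c_{l,i},\qquad0<i<2^l,
\]
for some integers $c_{l,i}$. Set
\[
b_l=1+2^{-l}\sum_i|c_{l,i}|,\qquad t_l=\sum_{j=1}^l2^jb_j .
\]

The functions $\bar h_l'-\bar h_{l-1}'$ are orthogonal in $L^2[0,1]$ and add up to $h'$. Their norms $d_l$ thus satisfy $\sum d_l^2=1$. Since $|h_l-\bar h_l|\le\delta2^{-l}$, we have $b_l\le4+d_l/\delta$, and so
\begin{equation}\label{eq:budget}
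b_l\le6\sqrt L,\qquad\sum_{l=1}^Lb_l\le6L,\qquad\sum_{l=1}^L2^{-l}t_l\le12L .
\end{equation}

The function $f_l=\ind{z>h_l(v)}-\ind{z>h_{l-1}(v)}$ satisfies $\int|f_l|\le2\delta2^{-l}b_l$. It is determined by the integers $c_{j,i}$ with $j\le l$. Since $e^{-1}\sum_{i\in\ZZ}e^{-|i|}<0.8$, the sum of $e^{-t_l}$ over all choices of these integers is at most $0.8^{2^l}$, which is summable in $l$. We may therefore apply~(\ref{eq:bern}) to all the $f_l$ at once, with $t=t_l+u$. By~(\ref{eq:budget}) and $2^L\le4\sqrt n$,
\begin{align*}
\sum_{l=1}^L|\xi(f_l)|
&\le C\sqrt{n\delta}\sum_{l=1}^L\bigl(b_l+2^{-l}t_l+2^{-l}u\bigr)+C\sum_{l=1}^L(t_l+u)\\
&\le C\sqrt{n\delta}\,(L+u)+C\sqrt n\,(\sqrt L+u)\\
&\le C\sqrt n\,(L^{3/4}+u).
\end{align*}
Also $|\xi(\{z>0\})|\le C\sqrt n\,u$. Together with~(\ref{eq:fine}), this gives
\[
\PP\bigl(G>C\sqrt n\,(L^{3/4}+u)\bigr)\le Ce^{-u}.
\]
Since $L\le C\log(1+\min(N',n))$, the lemma follows.\qed

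\subsection{Proof of Lemma~\ref{lem:low}}\label{app:low}

The $a(x,k)$ are independent and centered, with variances of order $1/N$ and fourth moments at most $C/N$. Let $S$ be a linear combination of them with coefficients in $[-1,1]$ and variance $\sigma^2\ge1$. Then $\EE S^4\le3\sigma^4+C\sigma^2$, and H\"older's inequality gives
\begin{equation}\label{eq:PZ}
2\,\EE S^+=\EE|S|\ge c\sigma .
\end{equation}

\medskip\noindent\emph{Part (a).}
We use the construction by triangles of Shor~\cite{Shor}. Put
\[
L=\lfloor\tfrac12\log_8m\rfloor,\qquad\delta=\frac1{8\sqrt L},\qquad r_l=8^{-l},\qquad h_0(s)=s.
\]
For $0\le l<L$, the function $h_l$ will be linear on each interval $E=[ir_l,(i+1)r_l]$. Call $E$ \emph{active} if $|h_l'-1|\le1/4$ on it. Its \emph{core} is then the set of points $(s,t)$ such that $s$ is in the middle half of $E$ and
\[
h_l(s)-\delta r_l/4<t<h_l(s)-\delta r_l/8 .
\]
Let $S_E$ be the sum of the $a(x,k)$ placed in the core. If $E$ is active and $S_E>0$, put $h_{l+1}(s)=h_l(s)-\delta\operatorname{dist}(s,\partial E)$ on $E$. Otherwise put $h_{l+1}=h_l$ on $E$. Finally, let $h=h_L$.

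Whatever choices are made, the slopes stay in $[1/2,3/2]$ and the endpoints are fixed. In particular, all the cores lie in the unit square. The increments $h_{l+1}'-h_l'$ are orthogonal and bounded by $\delta$, so that $\int(h_l'-1)^2\le1/64$. At each level, at least three quarters of the intervals are therefore active.

The cores of the levels after $l$, and the graph of $h$, lie between $h_{l+1}-\delta r_l/14$ and $h_{l+1}$. A core of level $l$ lies above this band if $S_E>0$, and below it otherwise. Hence the cores are disjoint, and a core is above the graph of $h$ exactly when $S_E>0$. Given the earlier levels, each $S_E$ is thus a sum of variables that have not yet been examined. The variables that are never examined are centered given the whole construction.

Since $r_l\ge m^{-1/2}$ and $m$ is large, a core contains at least $cNn\delta r_l^2$ points. Its sum has variance at least $cn\delta r_l^2\ge1$. By~(\ref{eq:PZ}), the mean weight of the path is
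\[
\EE\sum_{l<L}\;\sum_{E\ \mathrm{active}}S_E^+\ge c\sum_{l<L}r_l^{-1}\sqrt{n\delta r_l^2}\ge c\sqrt n\,L^{3/4}.
\]

\medskip\noindent\emph{Part (b).}
We follow the idea of Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}. Fix a smooth function $\psi\not\equiv0$ with $|\psi|\le1$ and compact support in $(0,1)^2$. Put $L=\lfloor\frac12\log_2m\rfloor$ and $\delta=\gamma/\sqrt L$, where $\gamma$ is a small constant.

For a dyadic square $\Delta$ of side $r=2^{-l}$, $1\le l\le L$, let $\psi_\Delta$ be the copy of $\psi$ scaled to $\Delta$, with the same height. Set
\[
S_\Delta=\sum_{x,k}\psi_\Delta(s_x,t_k)\,a(x,k).
\]
For large $m$, its variance is of order $nr^2\ge m$. Start from $g_0=0$. Call $\Delta$ active if $|\nabla g_{l-1}|\le1/2$ on $\Delta$, and put
\[
g_l=g_{l-1}+\delta u_l,\qquad u_l=r\sum_{\Delta\ \mathrm{active}}\operatorname{sign}(S_\Delta)\,\psi_\Delta .
\]
We have $|u_l|\le2^{-l}$, $|\nabla u_l|\le C$ and $|\nabla^2u_l|\le C2^l$. By induction $|\nabla g_l|\le1/2+C\delta\le1$. Thus $g=g_L$ is $1$-Lipschitz, and it vanishes on the boundary.

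Integration by parts gives $|\int\nabla u_j\cdot\nabla u_l|\le C2^{j-l}$ for $j\le l$. Hence $\int|\nabla g_{l-1}|^2\le C\gamma^2$. On a square of side $2^{-l}$, the gradient of $g_{l-1}$ varies by at most $C\delta\le1/4$, so its norm is at least $1/4$ throughout an inactive square. There are therefore at most $C\gamma^2r^{-2}$ inactive squares at level $l$. By the Cauchy--Schwarz inequality and~(\ref{eq:PZ}),
\[
\EE\sum_{x,k}u_l(s_x,t_k)\,a(x,k)\ge r\sum_\Delta\EE|S_\Delta|-C\gamma\,\EE\Bigl(\sum_\Delta S_\Delta^2\Bigr)^{1/2}\ge(c-C\gamma)\sqrt n .
\]
For small $\gamma$, summing over $l$ gives the lower bound $c\delta L\sqrt n\ge c\sqrt{n\log m}$.\qed

\begin{thebibliography}{99}

\bibitem{AKT} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady, \emph{On optimal matchings}, Combinatorica, 4 (1984), pp.~259--264.

\bibitem{BP} J.~J. Bartholdi III and L.~K. Platzman, \emph{Decentralized control of automated guided vehicles on a simple loop}, IIE Transactions, 21 (1989), pp.~76--81.

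\bibitem{BKK} M.~A. Bender, B.~C. Kuszmaul and W.~Kuszmaul, \emph{Linear probing revisited: tombstones mark the death of primary clustering}, arXiv:2107.01250.

\bibitem{Bra} W.~F. Bradley, \emph{Running in circles: packet routing on ring networks}, arXiv:1402.2963.

\bibitem{BK} M.~Braverman and W.~Kuszmaul, \emph{Tight analyses of ordered and unordered linear probing}, arXiv:2501.11582.

\bibitem{CFGG} E.~G. Coffman, Jr., L.~Flatto, E.~N. Gilbert and A.~G. Greenberg, \emph{An approximate model of processor communication rings under heavy load}, Inform. Process. Lett., 64 (1997), pp.~61--67.

\bibitem{CKL} E.~G. Coffman, Jr., N.~Kahale and F.~T. Leighton, \emph{Processor-ring communication: a tight asymptotic bound on packet waiting times}, SIAM J. Comput., 27 (1998), pp.~1221--1236.

\bibitem{CS} E.~G. Coffman, Jr. and P.~W. Shor, \emph{A simple proof of the $O(\sqrt n\log^{3/4}n)$ upright matching bound}, SIAM J. Discrete Math., 4 (1991), pp.~48--57.

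\bibitem{FL} G.~Fayolle and J.-M. Lasgouttes, \emph{A state-dependent polling model with Markovian routing}, 1994, arXiv:1207.3233.

\bibitem{LS} T.~Leighton and P.~Shor, \emph{Tight bounds for minimax grid matching with applications to the average case analysis of algorithms}, Combinatorica, 9 (1989), pp.~161--187.

\bibitem{RT} W.~T. Rhee and M.~Talagrand, \emph{Exact bounds for the stochastic upward matching problem}, Trans. Amer. Math. Soc., 307 (1988), pp.~109--125.

\bibitem{Shor} P.~W. Shor, \emph{The average-case analysis of some on-line algorithms for bin packing}, Combinatorica, 6 (1986), pp.~179--200.

\bibitem{Sri} M.~M. Srinivasan, \emph{Nondeterministic polling systems}, Management Science, 37 (1991), pp.~667--681.

\bibitem{SKMB} J.~Storm, W.~Kager, M.~Mandjes and S.~Borst, \emph{Stability of a stochastic ring network}, arXiv:2206.07006.

\end{thebibliography}

\end{document}
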